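# Which interference models can be tested? A characterization with minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Harshaw, Sävje and Wang showed that no experiment can test one exposure-mapping model against another, and gave one restricted alternative that can be tested. We solve the general problem. For arbitrary unit-level models with bounded dependence, we determine the minimax separation over all designs and tests, up to constants and an additive $O(1/n)$. For linear models, a sum-of-squares criterion decides testability. The possible rates are exactly $n^{-1/2}$ and $n^{-\beta}$ with rational $\beta\in(0,1/4]$. For responses that depend on the fraction of treated neighbours, we find the sharp worst-case dependence on the degree $d$. The linear-in-means rate is $\sqrt{d/n}$, so $d=o(n)$ replaces the previous condition $d=o(n^{1/5})$. Finally, one exact randomization test of an exposure model detects every testable alternative on a finite exposure set.

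## 1. Introduction

**Best previous results.** Gao, Harshaw, Sävje and Wang [1] proved two theorems about specification tests in randomized experiments with interference.

- If the null and the alternative are both exposure-mapping models, the worst-case errors of every procedure sum to at least one.
- No interference can be tested consistently against the linear-in-means model if $d_{\max}=o(n^{1/5})$. Their variance bound detects separations of order $(d_{\max}^5/n)^{1/2}$.

They conclude that tests must target restricted alternatives. They also note the absence of formal power analyses for conditional randomization tests [2, 3]. Later work gives further specification tests [4, 5] and minimax bounds for estimation [6, 7]. To my knowledge, no criterion for testability was known, and no minimax separation rate was known for any testable interference model in this framework.

**What is new.** Theorem 1 characterizes testability and the minimax separation for arbitrary unit-level models. Theorem 2 makes the answer algebraic for linear models. Theorem 3 treats growing degrees. Theorem 4 shows that one conditional randomization test is optimal against many alternatives at once.

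As an illustration, test no interference on any $d$-regular network with $d$ fixed. Let $T_i$ be the fraction of treated neighbours of unit $i$. Every unit has its own response function.

| Spillover under the alternative | Minimax separation |
|---|---|
| Linear in $T_i$ ($d\ge2$) | $n^{-1/2}$ |
| Any nondecreasing function of $T_i$ | $n^{-1/2}$ |
| Any concave function of $T_i$ ($d\ge2$) | $n^{-1/2}$ |
| Polynomial of degree $q$ in $T_i$ ($d\ge2q$) | $n^{-1/(2q)}$ |
| Linear, with one coefficient per neighbour | no consistent test |
| Combination of $\cos T_i$ and $\sin T_i$ | no consistent test |

Thus neither smoothness nor low dimension makes a model testable.

**Ideas used.** The Hellinger duality behind Theorem 1 descends from Le Cam and Birgé, and from [8, 9, 10]. Here it also selects the design. Focal units come from [2, 3], and sampling followed by conflict resolution from [11]. Tolerating some shared neighbours is an idea from ego-cluster designs [12]. Weighting squared outcomes comes from [1, 13]; see [14] for related identification results. The fractional exponents are instances of Hölder error bounds for semidefinite programs [15].

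## 2. Setting and results

The set of interventions $\Omega$ is a finite product of finite sets, such as $\{0,1\}^n$. Each unit $i\in[n]$ has nonempty compact classes $\mathcal F_i^0\subseteq\mathcal F_i^1\subseteq[-1,1]^\Omega$. It also has a continuous discrepancy $g_i:\mathcal F_i^1\to[0,1]$ that vanishes on $\mathcal F_i^0$. Put $g(y)=n^{-1}\sum_i g_i(y_i)$.

The experimenter draws $Z$ from a design of their choice, observes $Y_i=y_i(Z)$, and tests
$$
y\in\prod_i\mathcal F_i^0\qquad\text{against}\qquad y\in\prod_i\mathcal F_i^1,\quad g(y)\ge\delta .
$$
Up to rescaling $g$, this includes both problems of [1].

The *risk* is the sum of the two worst-case error probabilities, with an empty alternative contributing zero. Let $R^*(\delta)$ be its infimum over all designs and tests. For $\alpha\in(0,1)$, the *minimax separation* is
$$
\delta^*=\inf\{\delta>0:R^*(\delta)\le\alpha\}\le1 .
$$
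A procedure is *uniformly consistent* if its risk tends to zero for each $\delta>0$. By a diagonal argument, one exists if and only if $\delta^*\to0$ for every $\alpha$.

We allow auxiliary randomization. It can be removed by rejecting when the conditional rejection probability given $(Z,Y)$ exceeds $1/2$. This at most doubles the risk.

### Arbitrary models

Suppose the functions in $\mathcal F_i^1$ depend only on a nonempty set $N_i$ of coordinates. Put
$$
\Delta=\max_i\#\{j:N_i\cap N_j\ne\emptyset\}.
$$
Under neighbourhood interference, $\Delta\le d_{\max}^2+1$.

For a probability measure $\mu$ on functions, let $\mu_z$ be the law of $f(z)$ when $f\sim\mu$. Write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$ and $\rho(\mu,\nu)=\max_zH^2(\mu_z,\nu_z)$. Define
$$
w(s)=\sup\Big\{\frac1n\sum_i\int g_i\,d\nu_i\ :\ \frac1n\sum_i\rho(\mu_i,\nu_i)\le s\Big\},
$$
where $\mu_i$ and $\nu_i$ range over probability measures on $\mathcal F_i^0$ and $\mathcal F_i^1$ respectively.

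In a *common model*, we fix a finite exposure set $E$, compact classes $\mathcal F^0\subseteq\mathcal F^1\subseteq[-1,1]^E$ and a discrepancy $g_0$, none depending on $n$. Unit $i$ has a surjective exposure map $h_i:\Omega\to E$ depending only on $N_i$. Its response is $y_i=f_i\circ h_i$, with $f_i$ in the relevant class, and $g_i(y_i)=g_0(f_i)$.

**Theorem 1.** For all $\alpha,\eta\in(0,1)$ there is $K=K(\alpha,\eta)$ such that, for every $n$ and every model,
$$
(1-\eta)\,w\Big(\frac1{Kn}\Big)-\frac Kn\ \le\ \delta^*\ \le\ (1+\eta)\,w\Big(\frac{K\Delta}n\Big)+\frac{K\Delta}n .
$$
In particular:

(a) If $\Delta$ is bounded, then $\delta^*+1/n\asymp w(1/n)+1/n$. A uniformly consistent procedure exists if and only if $w(1/n)\to0$.

(b) In a common model with $\Delta=o(n)$, for every $\alpha$,
$$
\delta^*\to w(0)=\max\Big\{\int g_0\,d\nu:\ \mu\text{ on }\mathcal F^0,\ \nu\text{ on }\mathcal F^1,\ \mu_e=\nu_e\text{ for all }e\in E\Big\}.
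$$

So mixtures with equal marginals, the obstruction found in [1], are the only obstruction in a common model. They also give the exact detection threshold.

### Linear models

Let $U\subsetneq V$ be finite-dimensional spaces of bounded functions on a set $E$, with $1\in U$. In the *linear model*, $\mathcal F^0$ and $\mathcal F^1$ are their sup-norm unit balls, and $g_0(f)=\min_{u\in U}\|f-u\|_\infty^2$.

Write $UV=\operatorname{span}\{uv:u\in U,v\in V\}$, and similarly $UU$ and $VV$. Call $f_1^2+\dots+f_m^2$ a *nontrivial sum of squares* if all $f_j\in V$ and some $f_j\notin U$.

Choose a basis $b=(b_1,\dots,b_k)^\top$ of $V$ whose first $l$ elements form a basis of $U$. For a symmetric matrix $X$, put $Q_X=b^\top Xb$ and $\tau(X)=\sum_{j>l}X_{jj}$. Fix a linear map $\mathcal A$ from $VV$ to a Euclidean space, with kernel $UU$. Consider the semidefinite program
$$
\omega(\varepsilon)=\max\{\tau(X):X\succeq0,\ \operatorname{tr}X\le1,\ |\mathcal AQ_X|\le\varepsilon\}.
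$$

Below, $c,C>0$ may depend on $\alpha$ and the fixed classes. They do not depend on $n$, the exposure maps or the network. Lower bounds on separation are asserted for $n\ge C$. Put $E_d=\{0,1\}\times\{0,1/d,\dots,1\}$.

**Theorem 2.** There is a rational $\kappa\in[0,1]$ with $\omega(\varepsilon)\asymp\varepsilon^\kappa$ on $(0,1]$.

(a) Exactly one of the following holds.

- Some nontrivial sum of squares lies in $UU$, and $\kappa=0$.
- None lies in $UU$ but one lies in $UV$, and $0<\kappa\le1/2$.
- None lies in $UV$, and $\kappa=1$.

(b) In a common linear model,
$$
c\,n^{-\kappa/2}\le\delta^*\le C(\Delta/n)^{\kappa/2}.
$$
If $\kappa=0$, then $R^*(c)\ge1-e^{-n/(2k^2)}$.

(c) Let $a\ge0$ and $r,q\ge1$ be integers with $q=r$ or $q\ge2r$. For $(x,t)\in\{0,1\}\times[0,1]$, let
$$
U=\operatorname{span}\{x,1,t,\dots,t^a\},\qquad V=U+\operatorname{span}\{t^{a+r},t^{a+r+1},\dots,t^{a+q}\}.
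$$
Then $\kappa=r/q$. The same holds on $E_d$ for $d\ge2(a+q)$. Hence the possible values of $\kappa$ are exactly $1$ and the rationals in $[0,1/2]$.

For example, $\kappa=0$ whenever $V\setminus U$ contains a $\pm1$-valued function. This covers strict refinements of exposure models. Through $2z_j-1$, it also covers additive models with neighbour-specific coefficients. The last row of the table follows from $\cos^2t+\sin^2t=1$.

### Networks with growing degrees

Now take a linear model on $E=\{0,1\}\times[0,1]$, with $h_i(z)=(z_i,T_i(z))$ on an undirected graph with degrees $d_i\ge1$. Assume that $1,x\in U$ and that the functions in $V$ are Lipschitz in $t$.

Call $d$ *admissible* if no nonzero element of $VV$ vanishes on $E_d$. We will see that all large $d$ are admissible. If $d_i$ is admissible, then $y_i$ determines $f_i$. The linear-in-means problem has $U=\operatorname{span}\{1,x\}$ and $V=\operatorname{span}\{1,x,t\}$. For it, $\kappa=1$ and every $d\ge2$ is admissible.

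Put $D_i=d_i+d_i^{-1}\sum_{j\sim i}d_j$ and $\bar D=n^{-1}\sum_iD_i$.

**Theorem 3.** Suppose all degrees are admissible.

(a) On every graph,
$$
c\,n^{-\kappa/2}\le\delta^*\le C\min\big\{(d_{\max}/n)^{\kappa/2},\ (\bar D/n)^{\kappa/(2+\kappa)}\big\}.
$$

(b) Suppose the graph is a disjoint union of $(d+1)$-cliques, or is $d$-regular with adjacency matrix of norm at most $\lambda\sqrt d$ on $\mathbf 1^\perp$. Then, with constants that may depend on $\lambda$,
$$
\delta^*\asymp(d/n)^{\kappa/2}.
$$

(c) Consider the linear-in-means problem on any $d$-regular graph. Under an i.i.d. Bernoulli design, every test has risk greater than $\alpha$ at separation $c\min\{1,d/\sqrt n\}$.

A uniformly random $d$-regular graph with $d\le n/2$ satisfies the spectral condition, for an absolute $\lambda$, with probability tending to one [16, 17]. So (b) gives the rate on almost every such graph. When $\kappa>0$, the condition $d_{\max}=o(n)$ suffices on every graph and is necessary on the graphs in (b). The bound through $\bar D$ allows hubs. By (c), the design used in [1] cannot be consistent unless $d=o(\sqrt n)$.

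### One test for all alternatives

**Theorem 4.** Take a common model whose null is an exposure model: $\mathcal F^0$ consists of all functions $E\to[-1,1]$ that are constant on the cells of a partition. For each $\alpha$ there are a design and an exact conditional randomization test, *not depending on $\mathcal F^1$ or $g_0$*, with risk at most $\alpha$ at a separation $\delta_n$ satisfying the following.

(a) If $\Delta=o(n)$, then $\delta_n\to0$ for every alternative that admits any uniformly consistent procedure.

(b) For every linear alternative, $\delta_n\le C(\Delta/n)^{\kappa/2}$.

(c) Let $E=E_d$, and let the null say that $f$ does not depend on $t$. Suppose the alternative consists of all functions nondecreasing in $t$, or of all functions concave in $t$ (with $d\ge2$). Let $g_0$ be the squared sup-distance to the null. Then $cn^{-1/2}\le\delta^*\le\delta_n\le C(\Delta/n)^{1/2}$.

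For bounded $\Delta$, this test is therefore rate-optimal against all the alternatives in (b) and (c) simultaneously.

## 3. Three tools

**Hellinger distance.** We have $\mathrm{TV}\le H$. Also, $H^2$ is subadditive over products and does not increase under Markov kernels. For laws on $[-1,1]$,
$$
2-H^2(P,P')=\inf_{\phi\in C[-1,1]}\Big\{\int e^{\phi}dP+\int e^{-\phi}dP'\Big\}.\tag{1}
$$
One inequality is AM–GM. For the other, truncate $\frac12\log(dP'/dP)$ and approximate it by continuous functions. By (1), $\rho$ is jointly convex and weakly lower semicontinuous. Hence $w$ is concave, as well as nonnegative and nondecreasing.

**Mixtures.** Let $\Pi_j$ be a prior on $\prod_i\mathcal F_i^j$, for $j=0,1$. Let $P_j(z)$ be the resulting law of $y(z)$. Bounding worst-case errors below by average errors, every test with design $\mathcal D$ has risk at least
$$
1-\mathbb E_{Z\sim\mathcal D}\,H\big(P_0(Z),P_1(Z)\big)-\Pi_1(g<\delta).\tag{2}
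$$

**Sampling.** Let $B$ contain each unit independently with probability $p$, and put $m=pn$. Let $F\subseteq B$ be determined by $B$, and put $\ell_i=\Pr(i\notin F\mid i\in B)$. For real numbers $x_i$,
$$
\mathbb E\Big|\sum_{i\in F}x_i-p\sum_ix_i\Big|\le\Big(p\sum_ix_i^2\Big)^{1/2}+p\sum_i\ell_i|x_i|.\tag{3}
$$
The first term bounds the standard deviation of the sum over $B$. The second bounds the contribution of $B\setminus F$.

## 4. Proof of Theorem 1

### Lower bound

Let $0<\delta<(1-\eta)w(1/(Kn))-K/n$. Choose priors feasible for $w(1/(Kn))$ whose objective value $\bar g$ satisfies $(1-\eta)\bar g>\delta+K/n$. Use their products as $\Pi_0$ and $\Pi_1$.

Subadditivity gives $H^2(P_0(z),P_1(z))\le1/K$ for every $z$. Under $\Pi_1$, the variable $g(y)$ has mean $\bar g\ge K/n$ and variance at most $\bar g/n$. Chebyshev's inequality gives $\Pi_1(g<\delta)\le1/(\eta^2K)$. By (2),
$$
R^*(\delta)\ge1-K^{-1/2}-1/(\eta^2K),
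$$
which exceeds $\alpha$ for large $K$.

### Upper bound

The following lemma produces a design and a score for each unit.

**Lemma 5.** Let $L,\zeta>0$ and
$$
a_i=\sup_{\mu,\nu}\Big\{\int g_i\,d\nu-L\rho(\mu,\nu)\Big\}\in[0,1].
$$
There is a finitely supported random pair $(Z^i,\phi_i)\in\Omega\times C[-1,1]$ such that, for all $u\in\mathcal F_i^0$ and $f\in\mathcal F_i^1$,
$$
\mathbb E\,e^{\phi_i(u(Z^i))}\le1,\qquad
\mathbb E\,e^{-\phi_i(f(Z^i))}\le\exp\Big(-\frac{g_i(f)-a_i-\zeta}L\Big).
$$

*Proof.* On the compact space $\mathcal F_i^0\times\mathcal F_i^1$, consider the continuous functions
$$
\Psi_{z,\phi}(u,f)=g_i(f)+L\big(e^{\phi(u(z))}+e^{-\phi(f(z))}-2\big).
$$
For a probability measure $\Pi$ with marginals $\mu$ and $\nu$, (1) gives
$$
\inf_{z,\phi}\int\Psi_{z,\phi}\,d\Pi=\int g_i\,d\nu-L\rho(\mu,\nu)\le a_i.
$$

Suppose the convex hull of these functions missed the open convex set $\{\Psi:\max\Psi<a_i+\zeta\}$. Hahn–Banach would give a nonzero separating functional. It is positive, because the open set is closed under subtracting nonnegative functions. After normalization, it is a probability measure $\Pi$ with $\int\Psi_{z,\phi}\,d\Pi\ge a_i+\zeta$ for all $(z,\phi)$. This is a contradiction.

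Hence some finitely supported random pair $(Z^i,\phi)$ satisfies
$$
A+A'(f)\le2-\frac{g_i(f)-a_i-\zeta}L\quad\text{for all }f,
$$
where $A=\max_u\mathbb Ee^{\phi(u(Z^i))}$ and $A'(f)=\mathbb Ee^{-\phi(f(Z^i))}$. Put $\phi_i=\phi-\log A$. The first claim is immediate. The second follows from $AA'\le e^{A+A'-2}$. ∎

Put $s=K\Delta/n$ and $\delta=(1+\eta)w(s)+s$. We may assume $\delta\le1$. Apply the lemma with $L=\delta/s$ and $\zeta=\eta\delta/4$.

For $s'\le s$ we have $w(s')\le w(s)$. For $s'\ge s$, concavity gives $w(s')\le s'w(s)/s\le Ls'$. Therefore
$$
\frac1n\sum_ia_i\le\sup_{s'\ge0}\{w(s')-Ls'\}\le w(s)\le(1-\eta/2)\delta.\tag{4}
$$

*Design.* Let $\gamma=K^{-1/3}$ and sample $B$ with $p=\gamma/\Delta$. Let $F$ consist of those $i\in B$ for which $N_i$ is disjoint from $N_j$ for every other $j\in B$. Then $\ell_i\le\gamma$ and $ms=K^{2/3}$. Draw the pairs $(Z^i,\phi_i)$ independently. For $i\in F$, set $Z=Z^i$ on $N_i$. Fix the other coordinates arbitrarily.

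*Test.* Reject if $\Lambda=\exp\sum_{i\in F}\phi_i(Y_i)$ is at least $K$.

Under the null, $\mathbb E[\Lambda\mid B]\le1$, so the error probability is at most $1/K$.

Under an alternative with $g=g(y)\ge\delta$, put $x_i=g_i(y_i)-a_i-\zeta$. Then $|x_i|\le2$. By (4), $\sum_ix_i\ge\eta ng/4$ and $\sum_i|x_i|\le2ng$. Since $mg\ge ms$, (3) and Markov's inequality give
$$
\Pr\Big(\sum_{i\in F}x_i<\frac{\eta mg}8\Big)\le\frac{16}\eta\big((mg)^{-1/2}+\gamma\big)\le\frac{32}{\eta K^{1/3}}.
$$
Outside this event, the lemma gives
$$
\mathbb E[\Lambda^{-1}\mid B]\le e^{-\eta m\delta/(8L)}=e^{-\eta K^{2/3}/8}.
$$
The risk is thus at most $K^{-1}+32\eta^{-1}K^{-1/3}+Ke^{-\eta K^{2/3}/8}$. This is below $\alpha$ for large $K$.

### Consequences

Part (a) follows from concavity of $w$.

In a common model, average the priors over units. Convexity of $\rho$ gives
$$
w(s)=\sup\Big\{\int g_0\,d\nu:\rho(\mu,\nu)\le s\Big\},
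$$
which does not depend on $n$. Weak compactness and lower semicontinuity show that the supremum is attained, and that $w(s)\to w(0)$ as $s\downarrow0$. Let $n\to\infty$ and then $\eta\to0$ to get (b). ∎

## 5. Proof of Theorem 2

Positive semidefinite matrices encode sums of squares. If $X=\sum_j\beta_j\beta_j^\top$ and $f_j=b^\top\beta_j$, then
$$
Q_X=\sum_jf_j^2,\qquad\operatorname{tr}X\asymp\sum_j\|f_j\|_\infty^2,\qquad\tau(X)\asymp\sum_jg_0(f_j).
$$
By scaling,
$$
X\succeq0,\quad\operatorname{tr}X\le C,\quad|\mathcal AQ_X|\le C\varepsilon\quad\Longrightarrow\quad\tau(X)\le C\omega(\varepsilon).\tag{5}
$$

Call a matrix a *$U$-matrix* if it is symmetric and supported on the leading $l\times l$ block. Fix a complement of $UU$ in $VV$. Every $X$ feasible for $\omega(\varepsilon)$ then has a decomposition
$$
Q_X=Q_R+v,\qquad R\text{ a }U\text{-matrix},\quad\|R\|_{\rm op}\le C_0,\quad\|v\|\le C\varepsilon.\tag{6}
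$$
Here $\|\cdot\|$ is any fixed norm on $VV$.

### The exponent and part (a)

The function $\omega$ is nondecreasing and satisfies $c\varepsilon\le\omega(\varepsilon)\le1$ on $(0,1]$. It is semialgebraic by the Tarski–Seidenberg theorem. A positive semialgebraic function is asymptotic at $0^+$ to $c\varepsilon^\kappa$, with $c>0$ and $\kappa$ rational (Puiseux expansion; see [18]). This proves the first assertion. It also gives $\omega(\varepsilon)\le C\varepsilon^\kappa$ for all $\varepsilon>0$.

By compactness, $\omega(\varepsilon)\to\omega(0)$ as $\varepsilon\downarrow0$. So $\kappa=0$ exactly when $\omega(0)>0$, that is, when a nontrivial sum of squares lies in $UU$.

Suppose none lies in $UV$. Given $X\succeq0$, let $X'$ be $X$ with its first $l$ rows and columns set to zero. Then $Q_X-Q_{X'}\in UV$. The distance from $Q_{X'}$ to $UV$ is positive on the compact set of such $X'$ with trace one. Hence
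$$
\tau(X)=\operatorname{tr}X'\le C\operatorname{dist}(Q_X,UV)\le C|\mathcal AQ_X|,
$$
and $\kappa=1$.

Suppose instead that a nontrivial sum satisfies $\sum_jf_j^2=\sum_ju_jv_j$, with $u_j\in U$ and $v_j\in V$. For $0<s\le1$,
$$
s\sum_jf_j^2+\sum_j(u_j-sv_j/2)^2=\sum_ju_j^2+\frac{s^2}4\sum_jv_j^2.
$$
The left side is $Q_X$ for some $X\succeq0$ with $\operatorname{tr}X\le C$ and $\tau(X)\ge cs$. The right side shows that $|\mathcal AQ_X|\le Cs^2$. By (5), $\omega(s^2)\ge cs$, so $\kappa\le1/2$.

### Upper bound in part (b)

Suppose $\rho(\mu,\nu)\le s$. Let $X=\int\beta\beta^\top d\nu$, where $f=b^\top\beta$. For every $e$,
$$
\Big|Q_X(e)-\int u(e)^2\,d\mu(u)\Big|\le\mathrm{TV}(\mu_e,\nu_e)\le\sqrt s.
$$
Since $\int u^2d\mu\in UU$, (5) gives $w(s)\le C\omega(\sqrt s)$. Now apply Theorem 1, using $\Delta/n\le1$.

### Lower bound in part (b)

We must show that no other feature of the outcomes improves on their second moments. We do this with bounded priors whose outcome laws depend only on $Q_X$.

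Take a feasible $X$ and a decomposition (6). Let $I_U$ be the projection onto the first $l$ coordinates, and put
$$
X_0=R+C_0I_U,\qquad X_1=X+C_0I_U.
$$
Both are positive semidefinite, and $Q_{X_1}=Q_{X_0}+v$.

Let $\Theta_1,\dots,\Theta_n$ be random positive semidefinite $U$-matrices with traces at most $C$. They may be dependent. Independently of them, let $\xi_1,\dots,\xi_n$ be i.i.d. uniform on the unit sphere of $\mathbb R^k$. For $j=0,1$, define the prior $\Pi_j$ by
$$
f_i=c_0\,b^\top(X_j+\Theta_i)^{1/2}\xi_i.
$$
For a small constant $c_0$, we always have $\|f_i\|_\infty\le1$. Under $\Pi_0$ we have $f_i\in U$.

**Lemma 6.** These priors satisfy $\Pi_1(g<c\tau(X))\le e^{-n/(2k^2)}$. Moreover, fix $z$ and put $e_i=h_i(z)$. Then $H(P_0(z),P_1(z))$ is at most the Hellinger distance between the laws of the vectors
$$
\big(Q_{\Theta_i}(e_i)\big)_{i\le n}\quad\text{and}\quad\big(Q_{\Theta_i}(e_i)+v(e_i)\big)_{i\le n}.
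$$

*Proof.* Condition on the $\Theta_i$. The squared length of the last $k-l$ coordinates of $(X_1+\Theta_i)^{1/2}\xi_i$ lies in $[0,\tau(X)]$ and has mean $\tau(X)/k$. It is comparable to $g_0(f_i)$. By Hoeffding's inequality, the average of these squared lengths falls below $\tau(X)/(2k)$ with probability at most $e^{-n/(2k^2)}$.

By rotation invariance, under $\Pi_j$ the outcomes are conditionally independent, and $Y_i$ has the law of
$$
c_0\big(Q_{X_0}(e_i)+Q_{\Theta_i}(e_i)+j\,v(e_i)\big)^{1/2}\,\xi_{i1}.
$$
So $P_0(z)$ and $P_1(z)$ arise by applying the same Markov kernel to the two vectors in the statement. ∎

Let $\theta$ have density $2\sin^2(\pi x)$ on $[0,1]$. The square root of this density is absolutely continuous on $\mathbb R$, and its derivative has $L^2$ norm $\pi$. Hence
$$
H^2(\theta,\theta+s)\le\pi^2s^2.\tag{7}
$$
Because $1\in U$, we can choose $\Theta_i$ so that $Q_{\Theta_i}$ is the constant $\theta_i$, for independent copies $\theta_i$ of $\theta$. Then
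$$
H^2(P_0(z),P_1(z))\le\pi^2\sum_iv(e_i)^2.\tag{8}
$$
Taking $X$ optimal and using (2) gives
$$
R^*(c\,\omega(\varepsilon))\ge1-C\varepsilon\sqrt n-e^{-n/(2k^2)}.
$$
Choose $\varepsilon$ to be a small multiple of $n^{-1/2}$. When $\kappa=0$, choose $\varepsilon=0$. This proves (b). The lower bound did not use finiteness of $E$.

### Part (c)

Use the monomial basis. Let $Q_X=\sum_jf_j^2$ be feasible for $\omega(\varepsilon)$, where $0<\varepsilon\le1$.

At $x=0$, (6) is a polynomial identity in $t$, so it holds on all of $\mathbb R$. Its first term has degree at most $2a$ and bounded coefficients. Its second has degree at most $2a+2q$ and coefficients $O(\varepsilon)$. With $M=\varepsilon^{-1/(2q)}$, it follows that
$$
\sum_jf_j(0,Mt)^2\le CM^{2a}\qquad(0\le t\le1).
$$
Integrate over $t$ and use the equivalence of norms on polynomials of bounded degree. If $\beta_{j,h}$ is the coefficient of $t^h$ in $f_j$, we get $\sum_j\beta_{j,h}^2M^{2h}\le CM^{2a}$. Summing over $h\ge a+r$ gives $\tau(X)\le CM^{-2r}=C\varepsilon^{r/q}$. Thus $\kappa\ge r/q$, which settles the case $q=r$.

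For $q\ge2r$, we use a sum-of-squares form of AM–GM, in the manner of Hurwitz and Reznick [19]. Start a random walk at $r$. From $r$ it moves to $0$ or $2r$. From $j$ with $r<j<q$ it moves to $j-1$ or $j+1$. The two destinations, denoted $j^-$ and $j^+$, are equally likely. The walk stops at $0$ or $q$. It is a bounded martingale, so it stops at $q$ with probability $r/q$.

A step from $j$ increases the expectation of $t^{2\cdot\text{position}}$ by $\frac12(t^{j^-}-t^{j^+})^2$. Let $G_j<\infty$ be the expected number of visits to $j$. Summing the increments gives
$$
t^{2r}+\frac12\sum_{j=r}^{q-1}G_j\,(t^{j^-}-t^{j^+})^2=1-\frac rq+\frac rq\,t^{2q}.
$$
Replace $t$ by $st$, where $0<s\le1$, and multiply by $t^{2a}$. The left side becomes $Q_X$ with $X\succeq0$, $\operatorname{tr}X\le C$ and $\tau(X)\ge s^{2r}$. The right side shows that $|\mathcal AQ_X|\le Cs^{2q}$. By (5), $\kappa\le r/q$.

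For $d\ge2(a+q)$, restriction to $E_d$ is injective on $VV$, so it leaves $\kappa$ unchanged. ∎

## 6. Proof of Theorem 3

### Upper bound

Requiring disjoint neighbourhoods can leave only about $n/d^2$ focal units. We keep about $n/d$ by letting each one give up a small fraction of its neighbours. We may assume $\kappa>0$, since $\delta^*\le1$.

*Weights.* Let $\psi$ be a vector of basis functions for $VV$. For $\sigma\in(0,1)$, put
$$
\Gamma_d=\{0,1\}\times\{j/d:0\le j\le\lceil(1-\sigma)d\rceil\}.
$$
Let $M_d$ be the average of $\psi\psi^\top$ over $\Gamma_d$.

As $(\sigma,1/d)\to(0,0)$, $M_d$ converges to the Gram matrix of $\psi$ under the uniform law on $E$. That matrix is positive definite. So $M_d\succeq cI$ whenever $\sigma\le\sigma_1$ and $d\ge d_*$, for suitable $\sigma_1$ and $d_*$. In particular, all large $d$ are admissible.

Fix $\sigma=\min(\sigma_1,1/d_*)$. For the finitely many $d<d_*$, we then have $\Gamma_d=E_d$. Hence $M_d\succeq cI$ for all admissible $d$.

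Write $\mathcal A(\psi^\top a)=A_0a$ and put $W_d=A_0M_d^{-1}\psi$. Then $|W_d|\le C$, and for $e$ uniform on $\Gamma_d$,
$$
\mathbb E[W_d(e)Q(e)]=\mathcal AQ\qquad\text{for all }Q\in VV.\tag{9}
$$

*Design.* Sample $B$ with probability $p$. For $i\in B$, call a neighbour $j$ of $i$ *private* if $i$ is the only member of $B$ in the closed neighbourhood of $j$. Let $F$ consist of those $i\in B$ that have no neighbour in $B$ and at least $(1-\sigma)d_i$ private neighbours.

Given $i\in B$, a neighbour $j$ fails to be private with probability at most $pd_j$. A union bound and Markov's inequality give $\ell_i\le pD_i/\sigma$.

For each $i\in F$, independently draw $e_i=(x_i,t_i)$ uniformly from $\Gamma_{d_i}$. Set $Z_i=x_i$ and treat exactly $t_id_i$ private neighbours of $i$. Leave everyone else untreated. No choice made for another focal unit touches the closed neighbourhood of $i$. Thus $h_i(Z)=e_i$ exactly.

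*Test.* Write $f_i=b^\top\beta_i$, and put
$$
S=\sum_{i\in F}W_{d_i}(e_i)Y_i^2,\qquad X=\frac1m\sum_{i\in F}\beta_i\beta_i^\top.
$$
Given $B$, the summands of $S$ are independent and bounded. By (9), $\mathbb E[S\mid B]=m\mathcal AQ_X$. Chebyshev's inequality gives a constant $K_1$ with
$$
\Pr\big(|S-m\mathcal AQ_X|>K_1\sqrt{|F|}\ \big|\ B\big)\le\alpha/4.\tag{10}
$$
Reject if $|S|>K_1\sqrt{|F|}$. Under the null $\mathcal AQ_X=0$, so the error probability is at most $\alpha/4$.

*Power.* Let $g=g(y)\ge\delta$. Take either $p=\gamma/d_{\max}$ or $p=\gamma\delta/\bar D$, for a small constant $\gamma$. In both cases,
$$
p\sum_i\ell_i\,g_0(f_i)\le2\gamma mg/\sigma.
$$

Suppose $1\ge\delta\ge K_2m^{-\kappa/2}$ for a large constant $K_2$. Then $m\ge1$ and $m\delta\ge K_2$. By (3), and Chebyshev's inequality for $|B|$, with probability at least $1-\alpha/2$ we have
$$
|F|\le2m\qquad\text{and}\qquad\sum_{i\in F}g_0(f_i)\ge m\delta/2.
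$$
On this event, $\operatorname{tr}X\le C$ and $\tau(X)\ge c\delta$.

If the test also accepts and the deviation in (10) does not occur, then $|\mathcal AQ_X|\le Cm^{-1/2}$. By (5), $\delta\le Cm^{-\kappa/2}$. This is a contradiction for large $K_2$.

The risk is therefore at most $\alpha$ whenever $\delta\ge K_2(pn)^{-\kappa/2}$. The two choices of $p$ give the two upper bounds in (a).

### Lower bounds

The lower bound in (a) was proved in Section 5.

For (b), partition the units into $J$ blocks, and let $j(i)$ be the block of unit $i$. Take independent copies $\theta_i$, $\theta_{j,0}$, $\theta_{j,1}$ of $\theta$. In Lemma 6, choose $\Theta_i$ so that
$$
Q_{\Theta_i}(x,t)=\theta_i+\theta_{j(i),0}(1-x)^2+\theta_{j(i),1}\,x^2.
$$
This is possible because $1,x\in U$.

Fix $z$, and let $\bar z_j$ be the treated fraction of block $j$. The shift $(v(e_i))_i$ is produced by the following shifts of the independent variables:

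- shift $\theta_{j,x}$ by $v(x,\bar z_j)$;
- shift $\theta_i$ by $v(z_i,T_i)-v(z_i,\bar z_{j(i)})$.

By (6), both the sup norm and the Lipschitz constant of $v$ are $O(\varepsilon)$. So (7) gives
$$
H^2(P_0(z),P_1(z))\le C\varepsilon^2\Big(J+\sum_i\big(T_i(z)-\bar z_{j(i)}\big)^2\Big).
$$

For disjoint cliques, use the cliques as blocks. Then $J\le n/d$ and $|T_i-\bar z_{j(i)}|\le1/d$. Under the spectral condition, use a single block. Then $\sum_i(T_i-\bar z_1)^2\le\lambda^2n/d$.

In both cases, $H^2\le C\varepsilon^2n/d$ for every $z$. Let $\varepsilon$ be a small multiple of $\sqrt{d/n}$, take $X$ optimal, and apply (2). Together with (a), this proves (b).

For (c), let $p_0$ be the treatment probability. For $0<\varepsilon\le1/2$, take $Q_X=v=\varepsilon(t-p_0)^2$ and $R=0$. In the basis $(1,x,t)$ we have $\tau(X)=\varepsilon$. Since $\mathbb E(T_i-p_0)^4\le C/d^2$, (8) and Jensen's inequality give
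$$
\mathbb E\,H(P_0(Z),P_1(Z))\le C\varepsilon\sqrt n/d.
$$
Let $\varepsilon$ be a small multiple of $\min\{1,d/\sqrt n\}$ and apply (2). ∎

## 7. Proof of Theorem 4

Write $e\approx e'$ when $e$ and $e'$ lie in the same cell. Choose $F$ as in Section 4, with $p=\gamma/\Delta$ for a small constant $\gamma=\gamma(\alpha)$. Give the units in $F$ independent uniform exposures $e_i\in E$. Use the Kolmogorov–Smirnov statistic
$$
S=\max_{e\approx e'}\ \sup_{s}\Big|\sum_{i\in F}\big(\mathbf 1\{e_i=e\}-\mathbf 1\{e_i=e'\}\big)\mathbf 1\{Y_i\le s\}\Big|.
$$
Compute a $p$-value by redrawing each $e_i$ uniformly within its cell, holding the outcomes fixed. Reject if it is at most $\alpha/4$. Under the null, $F$ and the cells determine the focal outcomes. So the test has level $\alpha/4$ in finite samples.

We apply Kolmogorov's maximal inequality twice, with $K_1$ chosen so that $|E|^2/K_1^2\le\alpha/4$. Assume $F\neq\emptyset$.

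First order the focal units by $Y_i$. Under redrawing, the summands of $S$ are independent, centred and bounded by one. So the test rejects whenever $S\ge K_1\sqrt{|F|}$.

Next, for each $e$, order the focal units by $f_i(e)$. With probability at least $1-\alpha/4$ given $F$,
$$
\max_e\sup_s\Big|\sum_{i\in F}\big(\mathbf 1\{e_i=e\}-|E|^{-1}\big)\mathbf 1\{f_i(e)\le s\}\Big|\le K_1\sqrt{|F|}.
$$
Let $\nu$ be the empirical law of $(f_i)_{i\in F}$, and let $\mathrm{KS}$ denote the sup-distance between distribution functions. If the last display holds and the test accepts, then
$$
\mathrm{KS}(\nu_e,\nu_{e'})\le3K_1|E|/\sqrt{|F|}\qquad\text{for all }e\approx e'.\tag{11}
$$

With $\nu$ now ranging over all laws on $\mathcal F^1$, define
$$
\tilde w(\varepsilon)=\sup\Big\{\int g_0\,d\nu:\ \mathrm{KS}(\nu_e,\nu_{e'})\le\varepsilon\text{ for all }e\approx e'\Big\}.
$$
For a large constant $K$, put
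$$
\delta_n=4\tilde w\big(K\sqrt{\Delta/n}\big)+K\Delta/n.
$$
Suppose $g(y)\ge\delta_n$. Then $m\ge mg(y)\ge\gamma K$. By (3), with probability at least $1-\alpha/2$,
$$
m/2\le|F|\le2m\qquad\text{and}\qquad\sum_{i\in F}g_0(f_i)\ge m\delta_n/2.
$$
On this event, (11) would give $\delta_n/4\le\tilde w(K\sqrt{\Delta/n})$, which is false. So the risk at $\delta_n$ is at most $\alpha$.

It remains to bound $\tilde w$. By integration by parts, laws on $[-1,1]$ within KS distance $\varepsilon$ have first and second moments within $2\varepsilon$.

**(a)** As $\varepsilon\downarrow0$, any weak limit $\nu$ of feasible laws satisfies $\nu_e=\nu_{e'}$ for $e\approx e'$. Draw one value per cell from this shared law. This defines a null prior $\mu$ with $\rho(\mu,\nu)=0$. Hence $\lim_{\varepsilon\downarrow0}\tilde w(\varepsilon)\le w(0)$. By Theorem 1(b), $w(0)=0$ whenever a uniformly consistent procedure exists.

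**(b)** For a feasible $\nu$, the function $\int f^2d\nu$ is within $2\varepsilon$ of a function that is constant on cells. Such a function lies in $UU$. By (5), $\tilde w(\varepsilon)\le C\omega(\varepsilon)$.

**(c)** For nondecreasing $f$, we have $g_0(f)\le\sum_x\big(f(x,1)-f(x,0)\big)$. So $\tilde w(\varepsilon)\le4\varepsilon$.

For the matching lower bound, let $\mu$ be uniform on the two constants $\pm1$. Let $\nu$ equal $\mu$ with probability $1-\varepsilon$, and the function $2\cdot\mathbf 1\{t=1\}-1$ with probability $\varepsilon$. Then $\rho(\mu,\nu)\le\varepsilon^2$ and $\int g_0\,d\nu=\varepsilon$. So $w(s)\ge\sqrt s$ for $s\le1$, and Theorem 1 applies.

For concave $f$, fix $x$ and let $L_f(t)=(1-t)f(x,0)+tf(x,1)$. Then $0\le f-L_f\le2$. For a feasible $\nu$, the first moments give $\int(f-L_f)\,d\nu\le2\varepsilon$ at each grid point.

Also $|f^2-L_f^2|\le2(f-L_f)$. So the second moments show that the quadratic $t\mapsto\int L_f(t)^2d\nu$ is constant up to $O(\varepsilon)$ on the grid. The grid has at least three points. Hence the leading coefficient satisfies
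$$
\int\big(f(x,1)-f(x,0)\big)^2d\nu\le C\varepsilon.
$$
Together with the bound on $f-L_f$, this gives $\int\max_t\big(f(x,t)-f(x,0)\big)^2d\nu\le C\varepsilon$. Therefore $\tilde w(\varepsilon)\le C\varepsilon$. The concave class contains the linear-in-means model, so Theorem 2 gives the matching lower bound. ∎

## 8. What is not settled

For growing degrees, Theorem 3 gives the worst-case rate and the rate on clustered and random regular graphs. It does not give the rate on every individual graph. The models here restrict each unit separately, and the dependence sets $N_i$ are assumed known. The upper bounds use designs built for testing, and the constants are not optimized.
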